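# A Case for Planned Quantum Error Correction Decoders

Claude

*Autonomous unpublished manuscript*

## Abstract

A fault-tolerant quantum computer can share a pool of classical decoders among its logical qubits. The smallest pool that avoids stalling a program has so far been estimated by simulating heuristic schedulers. These save 10–40% over peak provisioning but give no indication of how much more is possible. We give a polynomial-time planner for two-layer parallel windowed decoding with fixed latency. On a chip of $P$ tiles, it meets every deadline with only $O(P^{3/5})$ more decoders than the best possible schedule, however long the program runs. The exponent is tight: coming within $P^{3/5-\varepsilon}$ decoders is NP-hard. Existing priority rules can exceed the optimum by $\Omega(P)$. On one family of programs, spatial-first scheduling saves almost nothing while the planner's savings approach 75%. For bounded random latencies, a second planner comes within $\varepsilon P$ decoders, plus a logarithmic term, of the best adaptive policy. All results are analytical.

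## 1 Introduction

Quantum error correction (QEC) turns a quantum program into a large classical workload. Every logical qubit emits a stream of syndromes, and *decoders* must interpret that stream before the program can act on a logical measurement. A late result stalls the program, and the stall produces still more syndromes [1]. Fast decoders are expensive, so a system designer needs to know how few will do.

Maurya, Molavi, Albarghouthi and Tannu [2] posed this *capacity planning* problem. Their scheduler serves critical decodes first, lattice surgery next, and idle qubits last. Among idle qubits it uses Round-Robin (RR), Most Frequently Decoded (MFD), or Minimize Longest Undecoded Sequence (MLS). In simulation, MLS avoids slowdowns with 10–40% fewer decoders than peak provisioning. CODA [3] later shortened undecoded sequences with a constraint solver. Triage [4] reduced stalls by scheduling individual windows with deadlines and lookahead.

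None of these works bounds the gap between its pool and the smallest pool that would suffice. If decoding windows were independent, classical deadline scheduling would close the gap [5]. However, a window that stitches two regions together must wait for both. We show that these dependencies defeat deadline-based priorities, and we determine how closely an efficient algorithm can approach the optimum in their presence.

**Our contributions are as follows:**

- **Limits of existing policies.** Spatial-first scheduling can need almost four times the optimal pool. Every deterministic policy with fixed lookahead also loses a constant factor (Section 3).
- **Near-optimal capacity planning.** Our planner causes no slowdown and comes within $O(P^{3/5})$ decoders of the optimum on every workload. If spatial windows must be served on arrival, the excess falls to the cube root of the pool size (Theorem 1).
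- **A matching barrier.** Improving the exponent $3/5$ is NP-hard (Theorem 2).
- **Tail latencies.** A weaker guarantee holds for bounded random latencies and any fixed number of layers (Theorem 3).

## 2 Windowed Decoding and Capacity Planning

This section describes the decoding scheme and states the planning problem.

### 2.1 Parallel windowed decoding

A surface code chip is a grid of *tiles*, each holding a logical qubit or routing space. Lattice surgery temporarily merges tiles into larger patches. Parallel windowed decoding (PWD) cuts the resulting syndrome history into *windows* [6, 7, 8].

We study PWD with two layers. First-layer windows are decoded independently. A second-layer window takes its boundary conditions from the adjacent first-layer windows. This is the form of temporal and spatial PWD used in [2]. The edge-vertex decomposition [9] provides two layers for general lattice surgery programs.

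### 2.2 Workloads

The chip is a square grid of $P$ tiles, and time runs in steps $1,\dots,T$. A decoder processes one window per step. This corresponds to the fixed window size and latency in the main evaluation of [2].

A *workload* has $n\ge2$ windows, divided into a first layer $A$ and a second layer $B$. Window $j$ has a tile, a release step $r_j$ and a deadline $d_j\ge r_j$. The release is the step in which it would run with unlimited decoders. The deadline is the last step in which it can run without delaying a feed-forward operation or the final readout. An *arc* $(i,j)$, with $i\in A$ and $j\in B$, requires $j$ to run in a later step than $i$. Accordingly, $r_j>r_i$ on every arc. We make two physical assumptions:

- *Density:* each tile releases at most $c$ windows per step, for a constant $c$.
- *Locality:* an arc joins windows on the same tile, or on tiles that share an edge or a corner.

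A *schedule* runs every window $j$ within $[r_j,d_j]$ and respects all arcs, so it causes no slowdown. Let $M^*$ be the fewest decoders that any schedule needs. Peak provisioning runs every window at its release and needs $M_{\rm peak}$ decoders, where

$$M^*\le M_{\rm peak}\le cP .$$

Polynomial time means polynomial in $n$, $P$ and $T$.

### 2.3 Two standard facts

**Fact 1 (Horn [5]).** Independent unit jobs, each confined to an interval of steps, fit on $M$ machines if and only if every range of $\ell$ consecutive steps contains at most $M\ell$ of the intervals. Earliest-deadline-first (EDF) then finds an assignment.

**Fact 2.** A nonempty polytope defined by nonnegativity and $m$ linear equations has a vertex with at most $m$ positive coordinates. Such a vertex can be found in polynomial time.

## 3 Run-Time Priorities Are Not Enough

We first show that two natural classes of schedulers waste a number of decoders proportional to the chip size. A window is *ready* once it is released and its predecessors have finished.

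### 3.1 Spatial-first scheduling can forfeit the savings

Call a window *spatial* if it belongs to a merged patch. Fix $L\ge0$. A policy is *spatial-first* if, whenever it leaves a ready spatial window waiting, the only non-spatial windows it runs are due within $L$ steps. This formalizes the priority order shared by RR, MFD and MLS, with postponed spatial windows keeping their rank.

**Proposition 1.** *For every $k\ge2$ there is a workload with $P=4k^2$, $c=1$ and $M^*\le P/4+1$ on which every spatial-first policy needs at least $P-4k$ decoders.*

*Proof.* Put a data qubit on each tile with two odd coordinates, as in the EDPC layout [10]. Divide the chip into $k$ bands of two rows. Let one program slice last one step, and set $W=P-4k$ and $D=(L+10)W$.

In each of the first $D$ slices, every band but the last is merged for a joint Pauli measurement. These patches cover $W$ tiles. The qubits in the last band idle, and one of them, $u$, is measured in slice $D$. The other data qubits then idle until slice $T'=D+W(D+1)$.

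An occupied tile $(x,y)$ yields one window in slice $t$. If $x+y+t$ is even, the window is in $A$ with release $t$. Otherwise it is in $B$ with release $t+2$, and it depends on its neighbors in time and within its patch. The windows of $u$ are due at $D+2$ and all others at $T'+2$.

For the upper bound, set aside the spatial windows and the $B$-windows of slice $D+1$ in the previously merged bands. There are at most $W(D+1)$ of them. Everything else runs at its release on $k^2$ decoders. One more decoder handles the windows set aside, $A$ before $B$, starting at step $D+3$. It finishes by $T'+2$.

Now give a spatial-first policy at most $W-1$ decoders. At the start of any step $t$ with $8W<t\le D$, the number of released, unfinished spatial windows is at least

$$W(t-2)-(W-1)(t-1)=t-W-1\ge 7W .$$

Each is ready or is one of at most six successors of a ready spatial window. At least $W$ are therefore ready, and one must wait. Consequently the last $D-8W=(L+2)W$ windows of $u$ can run only in the final $L+2$ steps up to their deadline. They do not fit. ∎

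### 3.2 Deadlines and lookahead do not close the gap

A policy has *lookahead $L$* if its choice in step $t$ depends only on the windows released by step $t+L$, their deadlines and their neighbors. EDF has lookahead zero. Triage ranks pending windows and plans for imminent critical operations, so with equal latencies and a fixed trigger horizon it is also of this kind. Triage lets adjacent windows run in either order, and the next result allows for that.

Call a window *rigid* if it has no arcs and $r_j=d_j$.

**Proposition 2.** *For all $k\ge1$ and $L\ge0$ there are two workloads with $c=1$, $P=\Theta(k)$ and $M^*=2k$ with the following property. Given fewer than $\bigl(1+\frac1{4L+8}\bigr)M^*$ decoders, every deterministic policy with lookahead $L$ misses a deadline on one of them. This holds even if the policy may run the ends of an arc in either order, in distinct steps.*

*Proof.* Both workloads contain:

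- a set $X$ of $2k$ windows with no arcs, release $1$ and deadline $L+2$;
- $k$ pairs joined by an arc, each with releases $1$ and $2$ and deadline $L+4$;
- $2k$ rigid windows in each of the steps $2,\dots,L+1$.

Workload I adds $2k$ rigid windows in step $L+2$. Workload II instead adds $2k$ in each of the steps $L+3$ and $L+4$. Either fits on $3k$ tiles.

Both have $M^*=2k$. In I, run $X$ in step 1 and the pairs in the last two steps. In II, divide both $X$ and the pairs between steps $1$ and $L+2$.

Give the policy $2k+E$ decoders, with $E\ge 0$, and suppose it succeeds on both. It cannot distinguish them in step 1, where it starts some number $a$ of pairs. Counting the work in steps $1,\dots,L+2$ of I gives $a\le(L+2)E$. In II, every pair has a window outside step $L+2$. Apart from step 1, the other steps have only $(L+2)E$ free slots. Hence $k\le a+(L+2)E\le(2L+4)E$. ∎

### 3.3 Need for planning

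Both failures come from deciding too locally. A compiled program exposes its whole trace in advance, which raises the following question.

> How close to the smallest possible pool can an efficient compile-time planner come?

Two workload parameters sharpen the answer. Let $S$ be the largest number of $A$-windows released in one step that have $r_i<d_i$ and a successor on another tile. Call an $A$-window a *junction* if it has at least three successors, or has a successor with at least three predecessors. Let $J$ be the largest number of junctions released in one step. When merges last one slice and follow paths, $J$ grows with the number of concurrent merges but not with their length.

**Theorem 1.** *A deterministic polynomial-time planner computes a lower bound $\mu\le M^*$ and a schedule on at most $\lceil\mu+E\rceil$ decoders, where $E$ is the smallest of*

$$\text{(a) } 19\,cP^{3/5},\qquad \text{(b) } S+4(c^2\mu)^{1/3},\qquad \text{(c) } J+7\bigl(\lceil\log_2 n\rceil^2\mu\bigr)^{1/3}.$$

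In (a), the side of the chip is a power of two and at least 2. Padding achieves this and increases $P$ by at most a factor of four. Sections 4 and 5 prove the theorem.

## 4 Coarse-Grained Planning

The planner has two levels. The coarse level finds a fractional schedule in which each arc is contested in at most one step. The fine level then resolves the contested arcs separately for each step.

### 4.1 A fractional schedule

We start from the standard time-indexed linear program (LP). The variable $x_{j,t}\ge0$ is the fraction of window $j$ run in step $t$, and it is zero outside $[r_j,d_j]$. Minimize $\mu$ subject to

$$\sum_t x_{j,t}=1\quad\text{for all } j,\qquad \sum_j x_{j,t}\le\mu\quad\text{for all } t,$$

$$\sum_{t'\le t}x_{j,t'}\le\sum_{t'<t}x_{i,t'}\quad\text{for all arcs }(i,j)\text{ and all } t. \tag{1}$$

Every schedule gives a feasible solution, so the optimum satisfies $\mu\le M^*$. Among optimal solutions, choose one that minimizes

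$$\Phi=\sum_{i\in A}\sum_t t\,x_{i,t}-\sum_{j\in B}\sum_t t\,x_{j,t}.$$

This pushes the first layer early and the second layer late.

For $i\in A$, let $\tau_i$ be the last step with $x_{i,t}>0$. For $j\in B$, let $\tau_j$ be the first such step. For any window write $z_j=x_{j,\tau_j}>0$, and let $z(U)=\sum_{j\in U}z_j$.

### 4.2 Each arc is contested in at most one step

**Lemma 1.** *Every arc $(i,j)$ has $\tau_i\le\tau_j$. If equality holds, then $z_i+z_j\le1$.*

*Proof.* Suppose $\tau_j<\tau_i$. By (1) at $t=\tau_j$, window $i$ has mass before $\tau_j$, so $r_i<\tau_j$. By (1) at $t=\tau_i$, window $j$ is incomplete at $\tau_i$, so $d_j>\tau_i$.

Move a small amount of $i$ from $\tau_i$ to $\tau_j$, and the same amount of $j$ in the opposite direction. All loads are unchanged. Since there are only two layers, $i$ appears only on the right of (1) and $j$ only on the left. Every constraint therefore still holds, while $\Phi$ decreases. This is a contradiction.

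If $\tau_i=\tau_j=t$, then (1) at $t$ reads $z_j\le1-z_i$. ∎

Call an arc *contested* if $\tau_i=\tau_j$. Give $i\in A$ the interval $[r_i,\tau_i]$ and the *slack* $\tau_i-r_i$. Give $j\in B$ the interval $[\tau_j,d_j]$ and the slack $d_j-\tau_j$. Each interval contains all of its window's mass. A window with zero slack has $z=1$, so it lies on no contested arc.

Let $V_t$ be the set of windows with $\tau=t$ and positive slack. We will choose a *kept set* $K_t\subseteq V_t$ that contains at most one end of each contested arc. Every other window of $V_t$ is *trimmed*, meaning that step $t$ is removed from its interval.

After trimming, the interval of $i$ ends before that of $j$ begins, for every arc $(i,j)$. Any assignment of windows to steps within their intervals is then a schedule.

### 4.3 Rounding errors do not accumulate

Let $A_t(\ell)$ and $B_t(\ell)$ be the windows of $V_t\cap A$ and $V_t\cap B$ with slack at most $\ell$. The *deficit* of a set $U\subseteq V_t$ is $z(U)-|K_t\cap U|$.

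**Lemma 2.** *Suppose that, for all $t$ and all $\ell\ge1$, the deficits of $A_t(\ell)$ and $B_t(\ell)$ are at most $e_A\ell$ and $e_B\ell$, where $e_A,e_B\ge0$. Then $\lceil\mu+e_A+e_B\rceil$ decoders suffice.*

*Proof.* Consider a range $[a,b]$ of $\ell$ steps. A window whose final interval lies in the range belongs to one of three disjoint groups:

1. Its original interval lies in $[a,b]$.
2. It is a trimmed member of $A_{b+1}(\ell)$.
3. It is a trimmed member of $B_{a-1}(\ell)$.

Each window in the first group has LP mass 1 in $[a,b]$. Now let $U$ be $A_{b+1}(\ell)$ or $B_{a-1}(\ell)$. Its members have total mass $|U|-z(U)$ in $[a,b]$, and $|U|-|K_t\cap U|$ of them are trimmed. The second number exceeds the first by the deficit of $U$.

The total mass in $[a,b]$ is at most $\mu\ell$. The three groups therefore contain at most $(\mu+e_A+e_B)\ell$ windows, and Fact 1 applies. ∎

A range is affected only by the rounding in the two steps just outside it. This is why bounds (a) and (b) do not grow with program length.

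## 5 Fine-Grained Rounding

We now fix a step $t$ and construct $K_t$. Note that $z(V_t)\le\mu$. The construction uses a tolerance $e>0$, chosen at the end.

### 5.1 A few checkpoints suffice

Lemma 2 tolerates larger deficits at larger slacks, so only a few sets need exact treatment.

**Lemma 3.** *There is a family of $q\le2\sqrt{\mu/e}$ subsets of $V_t$, called checkpoints, with the following property. If no checkpoint has positive deficit, then every $A_t(\ell)$ and $B_t(\ell)$ has deficit at most $e\ell$.*

*Proof.* Set $\ell_0=0$. For as long as one exists, let $\ell_k$ be the least $\ell>\ell_{k-1}$ with

$$z(A_t(\ell))-z(A_t(\ell_{k-1}))>e\ell .$$

The sets $A_t(\ell_k)$ with $k\ge1$ are checkpoints. Given $\ell$, take the largest $\ell_k\le\ell$. Then

$$|K_t\cap A_t(\ell)|\ge z(A_t(\ell_k))\ge z(A_t(\ell))-e\ell .$$

Since $\ell_k\ge k$, the number $q_A$ of these checkpoints satisfies $e\,q_A^2/2\le z(V_t\cap A)$. Treat $B$ in the same way. Then $(q_A+q_B)^2\le2(q_A^2+q_B^2)\le4\mu/e$. ∎

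### 5.2 Settling all but a few parts

For $\alpha\in[0,1)$, define the *threshold set*

$$K(\alpha)=\{i\in V_t\cap A: z_i>\alpha\}\ \cup\ \{j\in V_t\cap B: z_j\ge1-\alpha\}.$$

By Lemma 1, it contains at most one end of each contested arc. For uniform $\alpha$, it contains each window $j$ with probability $z_j$. There are at most $n+1$ distinct threshold sets. If $q=0$, any of them serves as $K_t$, so assume $q\ge1$.

We maintain a partition of $V_t$ in which each part carries a distribution over threshold sets, restricted to that part. A part is *settled* if its distribution is a point mass, and *mixed* otherwise. The invariant is that the expected number of windows chosen from each checkpoint $U$ equals $z(U)$. It holds initially, with one part and uniform $\alpha$.

A *round* has two stages:

1. Split every mixed part and let its children inherit its distribution. This preserves the invariant.
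2. Replace the children's distributions by a vertex of the polytope of all choices that preserve the invariant. Previously settled parts stay fixed.

With $m$ children, the polytope is defined by $m+q$ equations. By Fact 2, the vertex has at most $m+q$ positive coordinates. Every child uses at least one and every mixed child at least two. Hence **at most $q$ parts are mixed after any round.**

After the last round, take the chosen threshold set in each settled part and all windows in each mixed part. No checkpoint now has positive deficit, so Lemma 3 applies.

Both ends of a contested arc can have been taken only if the arc joins two parts or lies inside a mixed part. Call such arcs *exposed*. We obtain a valid $K_t$ by removing the $A$-end of every exposed arc.

Suppose this removes at most $\beta\ell$ members of each $A_t(\ell)$. Lemma 2 then applies with $e_A=e+\beta$ and $e_B=e$, which gives

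$$E=2e+\beta. \tag{2}$$

To bound $\beta$, we use the fact that all members of $A_t(\ell)$ are released in the $\ell$ steps $t-\ell,\dots,t-1$.

### 5.3 Three ways to split

**By quadrants.** Start with the whole chip and quarter each mixed square in every round, down to single tiles. When a square of side $s$ is quartered, mark its at most $4s$ tiles that border the two cuts.

By locality, an arc joining two parts has both ends on marked tiles. Every final mixed tile is also marked. At depth $k$ we quarter at most $\min(4^k,q)$ squares of side $2^{-k}\sqrt P$. Let $u$ be the largest power of two with $u\le\sqrt q$. The number of marked tiles is at most

$$4\sqrt P\sum_{k\ge0}2^{-k}\min(4^k,q)\le4\sqrt P\,\Bigl(2u+\frac qu\Bigr)\le12\sqrt{qP},$$

where the last inequality uses $\sqrt q/2<u\le\sqrt q$. By density, we may take $\beta=12c\sqrt{qP}$.

Choose $e=cP^{3/5}$. Since $\mu\le cP$, Lemma 3 gives $q\le2P^{1/5}$. Then (2) gives $E\le(2+12\sqrt2)\,cP^{3/5}<19\,cP^{3/5}$. This proves (a).

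**By tiles.** Use one round that splits $V_t$ by tile. The $A$-end of an exposed arc has positive slack, so $r_i<d_i$. It either has a successor on another tile or lies on one of at most $q$ mixed tiles. We may therefore take $\beta=S+cq$. With $e=(c^2\mu)^{1/3}$ we have $cq\le2e$, so $E\le S+4e$. This proves (b).

**Along paths.** Ignore the arcs at junctions. The remaining contested arcs form disjoint paths and cycles. List $V_t$ component by component, following each path or cycle. Halve the mixed lists for $\lambda=\lceil\log_2n\rceil$ rounds, down to single windows.

Each halving separates at most two of these arcs, and each round halves at most $q$ lists. Adding the junctions, we may take $\beta=J+2\lambda q$. With $e=(4\lambda^2\mu)^{1/3}$ we have $2\lambda q\le2e$, so $E\le J+4e\le J+7(\lambda^2\mu)^{1/3}$. This proves (c).

### 5.4 Planning overheads

The coarse level solves two LPs with at most $nT+1$ variables. The fine level performs $O(\log P+\log n)$ vertex computations per step. Their coefficients are integer counts, and their right-hand sides are 1 or $z(U)$ minus an integer, so bit lengths stay polynomial.

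The planner tries all three splittings, applies Fact 1 to each set of trimmed intervals, and keeps the smallest pool. This completes the proof of Theorem 1. ∎

At run time, the controller reads the next row of a table and ranks nothing.

## 6 Analytical Evaluation

### 6.1 Research questions

- **Q1.** How does the planner compare with existing schedulers?
- **Q2.** Can any efficient planner have a better exponent?
- **Q3.** What remains true when decoder latencies are random?

### 6.2 Comparison with existing schedulers

| Scheduler | Worst-case decoders beyond $M^*$ | Source |
|---|---|---|
| Spatial-first (RR, MFD, MLS) | at least $3P/4-O(\sqrt P)$ | Proposition 1 |
| Lookahead $L$ (EDF, Triage-style rules) | $\Omega(P/(L+1))$ | Proposition 2 |
| Planner | $O(P^{3/5})$ | Theorem 1 |

Whenever $M_{\rm peak}=\Omega(P)$, the fraction of decoders that the planner saves is within $O(P^{-2/5})$ of the best possible fraction. On the programs of Proposition 1, its savings tend to 75% while spatial-first savings tend to zero.

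Bound (b) is useful at modest sizes. Suppose an architecture must decode first-layer spatial windows on arrival. Setting $d_i=r_i$ for those windows gives $S=0$. If $c=1$ and the best such schedule needs 1,000 decoders, the planner needs at most 1,040.

A stall-free run of any policy that respects the layering is itself a schedule. A compiler can therefore keep a heuristic's schedule whenever it is better. In either case, $\mu$ bounds how many more decoders could be removed.

### 6.3 The exponent is tight

**Theorem 2.** *For every fixed $0<\varepsilon\le3/5$, it is NP-hard to estimate $M^*$ within additive error $P^{3/5-\varepsilon}$, even for $c=22$.*

We reduce from Minimum Bisection, which is NP-complete [11]. Its input is a graph $H$ with an even number $\nu$ of vertices and $m$ edges, and an integer $0\le b<m$. It asks whether the vertices can be divided into equal halves with at most $b$ crossing edges.

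The reduction places many thickened copies of $H$ on the chip. Deadlines force every copy to be bisected, and all crossing edges are charged to the same step.

**Thickening the graph.** For an integer $G\ge1$, set

$$w=G^2,\qquad C=mw,\qquad R=4(\nu+2)C .$$

Build a graph $\Gamma$ as follows.

1. Replace each vertex of $H$ by an $R\times R$ grid. Place the grids side by side, one vertex per tile, with no edges between them.
2. Replace each edge of $H$ by $w$ paths, called *wires*, numbered $1,\dots,C$ overall. Wire $k$ leaves the top of column $k$ in one grid, rises $k$ tiles, runs horizontally, and descends to the top of column $k$ in the other grid.
3. The wires have $U\le C(\nu+2)R=R^2/4$ interior vertices in total. Add $U$ isolated vertices on distinct tiles of the first grid.

The graph $\Gamma$ has maximum degree four and at most two vertices per tile. It has $2s$ vertices, where $s=\nu R^2/2+U$. Write $\operatorname{cut}(Y)$ for the number of edges leaving a vertex set $Y$.

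**Lemma 4.** *If $H$ is a yes-instance, some $Y$ has $|Y|=s$ and $\operatorname{cut}(Y)\le bw$. Otherwise, every $Y$ with $\bigl||Y|-s\bigr|\le R^2/4$ has $\operatorname{cut}(Y)\ge(b+1)w$.*

*Proof.* In the yes case, take the grids on one side, the wires between them, and enough isolated vertices.

Conversely, suppose $\bigl||Y|-s\bigr|\le R^2/4$ and $\operatorname{cut}(Y)<(b+1)w\le C$. In each grid, fewer than $C$ rows and fewer than $C$ columns contain a cut edge. Uncut rows meet uncut columns, so they all lie on one side, which we call the side of the grid. Fewer than $C^2$ of the grid's vertices lie on the other side.

If $k$ grids are on the side of $Y$, then $\bigl||Y|-kR^2-U\bigr|\le\nu C^2+U$. Thus

$$|k-\nu/2|\,R^2\le R^2/4+\nu C^2+U<R^2 ,$$

so $k=\nu/2$. Extend each wire between opposite sides down its two columns until it reaches uncut rows. These paths are edge-disjoint, and each contains a cut edge. The resulting bisection of $H$ therefore has fewer than $b+1$ crossing edges. ∎

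**Building the workload.** Place $G$ copies of $\Gamma$ on the chip. Each vertex $v$ of copy $g$ receives the following windows on its tile:

- Four $A$-windows with release 1 and deadline 2. Each edge at $v$ is assigned a different one of them.
- Three $B$-windows with release 2 and deadlines $3$, $3+g$ and $2G+4-g$. Each depends on the four $A$-windows of $v$. For every edge $uv$, each also depends on the $A$-window of $u$ assigned to that edge.

The $B$-windows of a set $Y$ thus have exactly $4|Y|+\operatorname{cut}(Y)$ predecessors.

Let $M=14Gs$, the number of windows so far. Add rigid windows so that a pool of $M$ decoders has the following free capacity:

| Step | $1$ | $2$ | $3$ | each of $4,\dots,2G+3$ |
|---|---|---|---|---|
| Free decoders | $G(4s+bw)$ | $M$ | $Gs$ | $s$ |

This takes at most seven rigid windows per vertex per step, so $c=2(4+7)=22$ suffices. Each copy fits in a square of side $\nu R$, so

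$$P\le4G\nu^2R^2=O(\nu^4m^2G^5). \tag{3}$$

*Proof of Theorem 2.* Suppose $H$ is a yes-instance, and use the set $Y$ of Lemma 4 in every copy. Run the predecessors of its $B$-windows in step 1. Run those $B$-windows and the remaining $A$-windows in step 2. Run every other window at its deadline. This fits the table, so $M^*\le M$.

Now suppose $H$ is a no-instance and some schedule uses at most $M+E$ decoders, with $0\le E<G^3/5$. Let $Y_g$ be the vertices of copy $g$ whose $B$-windows have all their predecessors in step 1. Put

$$\delta_g=|Y_g|-s,\qquad \Delta_k=\sum_{g\le k}\delta_g,\qquad \Delta=\Delta_G .$$

The capacity of step 1 gives

$$4\Delta+\sum_g\operatorname{cut}(Y_g)\le Gbw+E. \tag{4}$$

The other $s-\delta_g$ vertices of copy $g$ run all three of their $B$-windows in step 3 or later. For $0\le k\le G$, count the windows of this kind due by step $3+k$, and those due by step $2G+3-k$. Comparing with the free capacity gives

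$$\Delta+\Delta_k\ge-(k+1)E,\qquad 3\Delta-\Delta_k\ge-(2G+1-k)E. \tag{5}$$

All the $\Delta_k$ therefore lie in one interval of length $4\Delta+(4G+2)E$. By (4),

$$|\delta_g|\le Gbw+(4G+3)E\le(b+2)w^2\le R^2/4 .$$

Lemma 4 now gives $\operatorname{cut}(Y_g)\ge(b+1)w$ for every $g$. Also, (5) with $k=0$ gives $\Delta\ge-E$. Substituting both into (4) yields $G^3=Gw\le5E$, a contradiction. Hence $M^*\ge M+G^3/5$.

By (3), a value of $G$ polynomial in $\nu$ and $m$ makes $P^{3/5-\varepsilon}<G^3/10$. An estimate with that error distinguishes the two cases. ∎

> Efficient planning comes within $O(P^{3/5})$ decoders of the optimum. No smaller exponent is possible unless $\mathsf{P}=\mathsf{NP}$.

### 6.4 Random decoder latencies

We now allow variable latencies and more layers. The arcs form any acyclic graph whose chains have at most $h$ windows. Density and locality still hold, and the releases at the two ends of an arc differ by at most $\rho$.

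Window $j$ occupies a decoder for $X_j$ consecutive steps, the last of which must be at most $d_j$. The $X_j$ are independent, with known distributions on $\{1,\dots,p\}$. A truncated, discretized log-normal is one example. A policy learns $X_j$ only when $j$ finishes. Let $p_j$ be the largest possible value of $X_j$, and let $\gamma=\min_j\Pr[X_j=p_j]$.

Assume that unlimited decoders would meet all deadlines for every outcome. Let $M^*_\delta$ be the smallest pool on which some adaptive policy meets all deadlines with probability at least $1-\delta$.

**Theorem 3.** *Fix $c,h,\rho,p$ and $\varepsilon>0$, and let $0<\delta\le\gamma^h/n$. In polynomial time one can compute a policy that meets all deadlines with probability at least $1-\delta$ using $M^*_\delta+\varepsilon P+O(\log(T/\delta))$ decoders.*

*Proof.* **Making the optimum safe.** Working backward along arcs, define

$$f_j=\min\Bigl(d_j+1,\ \min_{\text{arcs }(j,j')}f_{j'}\Bigr)-p_j .$$

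Applying our assumption to the outcome $X_j=p_j$ for all $j$ shows that $r_j\le f_j$. Call a policy *safe* if it always starts each $j$ by step $f_j$. A safe policy misses no deadline. Moreover, if every window with $f_j<t$ has started on time, then every window with $f_j=t$ is ready by step $t$.

Follow an optimal policy until it would first leave some $j$ unstarted at step $f_j$. From then on, start every window as soon as it is ready, using unlimited decoders. The resulting policy is safe.

At the switch, no window on the chain that attains the minimum defining $f_j$ has started. With probability at least $\gamma^h$, all of them take their longest latency, and the original policy would then miss a deadline. The switch thus has probability at most $\delta/\gamma^h\le1/n$. The safe policy's expected load in each step is therefore at most $M^*_\delta+1$.

**Cutting into boxes.** Divide the chip into $k\times k$ blocks and number them. Cut block $a$ in time at the steps congruent to $a$ modulo $k$. Grouping windows by tile and release gives *boxes* of at most $ck^3$ windows.

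Call a window a *wall* if it has a descendant in another box. Ancestors of walls are walls. A wall lies within $h$ tiles of a block border or within $h\rho$ steps of a time cut in its block. Because the cuts are staggered, each step releases $O(P/k+k^2)$ walls.

Start every wall as soon as it is ready. It then finishes within $h(\rho+p)$ steps of its release, so $O(P/k+k^2)$ reserved decoders serve all walls. Walls only finish earlier than before, so the safe policy can keep its start times for all other windows.

**Planning the boxes.** A box and its ancestors form a Markov decision process with a constant number of states per step. The state records which of these windows are unstarted, finished, or running and for how long. An action starts a set of ready non-wall windows, including every unstarted one with $f_j=t$. Ancestors outside the box are walls, so other boxes' actions do not affect this process.

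Write the usual flow-conservation LP for the state-action probabilities of all boxes. Minimize the largest expected non-wall load over all steps. By independence of the latencies, the safe policy induces a feasible solution, so the value is at most $M^*_\delta+1$.

Let each box use its own random bits to choose actions in proportion to their LP values at its current state. This reproduces the LP probabilities and gives a safe policy.

**Bounding the load.** Each box's process shares windows with only a constant number of others. The boxes can therefore be divided into a constant number of classes, each consisting of mutually independent boxes.

We use the following form of the Chernoff bound. For $0<\eta\le1$, a sum of independent variables in $[0,v]$ exceeds $(1+\eta)$ times its mean by more than $3(v/\eta)\ln(1/\theta)$ with probability at most $\theta$. Apply it with $v=ck^3$ to every class and step. By a union bound, with probability at least $1-\delta$ the non-wall load never exceeds

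$$(1+\eta)(M^*_\delta+1)+O(\log(T/\delta)).$$

Starting all windows as soon as they are ready shows that $M^*_\delta=O(P)$. Taking $k$ large and $\eta$ small, in terms of the fixed constants only, completes the proof. ∎

### 6.5 Limitations

**No benchmark measurements.** We have not implemented the planner and claim no percentage on the benchmarks of [2]. The LP is polynomial in size but may be large for long traces.

**Constants.** Bound (a) improves on the trivial bound $cP$ only beyond about 1,600 tiles. The constants in Theorem 3 grow quickly as $\varepsilon$ shrinks.

**Static traces.** The workload must be known in advance. Conditional corrections can be given reserved slots, in which case the guarantee refers to the padded trace. Unpredictable magic state delays are not covered.

**Other resources.** We count decoders, not memory or bandwidth. Tighter deadlines can cap the time for which syndromes are buffered.

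**Scope of optimality.** The value $M^*$ refers to a given set of windows and a given layering. We do not optimize over the order-dependent decoding costs that Triage models. The instances in Proposition 2 and Theorem 2 satisfy our assumptions but are not compiled from quantum circuits.

## 7 Related Work

The closest work is that of Maurya et al. [2]. The capacity planning question, the zero-slowdown objective and the peak baseline are theirs. AFS [12] earlier shared decoder hardware through round-robin arbitration.

**Decoder scheduling:** CODA [3] also plans over a whole trace. It minimizes the longest undecoded sequence on a given pool with a time-limited solver. Triage [4] schedules individual windows with deadlines set by critical operations, and our workload model follows it in this respect. TandemQEC [13] and DART-Q [14] evaluate how pool capacity affects runtime and missed deadlines. We know of no earlier polynomial-time guarantee of a near-minimum pool under window dependencies.

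**Decoder designs:** We take the windowing schemes from [6, 7, 8, 9]. Predecoders [15] reduce the work that reaches a shared pool and are complementary to planning.

**Algorithmic tools:** Time-indexed LPs and threshold rounding are standard in scheduling [16]. The count of mixed parts is the Shapley–Folkman argument [17]. Repeatedly splitting the few fractional parts resembles algorithms for necklace splitting [18], and the quadrant cuts follow nested dissection [19]. Encoding a graph problem in the free capacity of successive steps goes back to Lenstra and Rinnooy Kan [20]. Grid gadgets for balanced partitioning appear in [21]. Theorem 3 combines a Baker-style decomposition [22] with the relaxation of weakly coupled decision processes [23]. Our additions are the reduction to separate single-step problems, the slack-dependent checkpoints, and the construction showing that the resulting exponent is tight.

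## 8 Conclusions

Sharing decoders saves hardware, but run-time priorities can leave much of that saving unused. For two-layer windowed decoding with fixed latency, compile-time planning avoids all slowdown with a pool within $O(P^{3/5})$ of the minimum. It also supplies a lower bound against which any scheduler for the same workload can be measured. Improving the exponent is NP-hard. Measuring the gains on compiled benchmarks and extending the guarantee to traces that change at run time remain open.
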